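\documentclass{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\A}{\mathbb{A}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\hV}{\widehat V}
\newcommand{\hZ}{\widehat Z}
\newcommand{\hpi}{\widehat\pi}
\newcommand{\eps}{\varepsilon}
\newcommand{\tv}[1]{\left\|#1\right\|_{\mathrm{TV}}}

\begin{document}

\title{Optimal numbers of particles for sequential Monte Carlo with approximate value functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Particle filters are a standard tool for sampling a reward-tilted law with the help of an approximate value function. We determine how many particles this task requires when the approximation is only accurate in the sense of a divergence. If the densities of the target marginals with respect to their approximations are bounded in $\mathrm L_q$, $1<q\le\infty$, then Sequential Monte Carlo reaches accuracy $\eps$ over $T$ steps with $O((T/\eps)^{q/(q-1)})$ particles. Up to logarithmic factors, no filter without lookahead can use fewer. The best previous lower bound was of order $\log T/\log\log T$. In the $\chi^2$ case $q=2$, we also give a filter of varying size whose expected total cost is $O(T^2/\eps)$ instead of $O(T^3/\eps^2)$, and we prove that this cost is optimal among all algorithms.
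\end{abstract}

\section{Introduction}
\label{sec:intro}
Many inference problems ask for a sample from a law of the form
\[
\pi(\mathrm dx_{1:T})\propto r(x_{1:T})\,\eta_T(\mathrm dx_{1:T})\;,
\]
where $\eta_T$ can be simulated one coordinate at a time and $r\ge0$ is a reward. Smoothing in state-space models is one example. Another is the steering of a language model, where $\eta_T$ is the base model and $r$ scores a complete answer \cite{zhao}. The expected reward of a prefix is called its value. With exact values, $\pi$ could be sampled coordinate by coordinate. In practice only an approximate value function is available, and its errors can compound over the $T$ steps \cite{rohatgi}.

The total cost of sampling is well understood when the approximation is within a constant factor of the truth at every prefix. The walk of Sinclair and Jerrum \cite{sinclair}, adapted to this setting in \cite{rohatgi}, and Sequential Monte Carlo (SMC) methods \cite{schweizer,zhu,golowich} use about $T^2$ evaluations. A near-quadratic lower bound was proved in \cite{gmr}. For SMC with $N$ particles, bounds in terms of $T/N$ are classical under uniform hypotheses of this kind \cite{cerou,huggins}. A learned value function, however, is at best accurate on average.

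Golowich et al.\ \cite{golowich} analysed SMC under an average-case hypothesis, namely a bound on the $\chi^2$ divergences between the marginals of $\pi$ and their approximations. They proved the following.
\begin{enumerate}[(i)]
\item The total variation error of SMC is $O(T/\sqrt N)$. Accuracy $\eps$ is thus reached with $O(T^2/\eps^2)$ particles and $O(T^3/\eps^2)$ evaluations.
\item Every \emph{myopic} filter, that is, every filter without lookahead, needs $\Omega(\log T/\log\log T)$ particles. This holds even if the approximation is within a constant factor of the truth.
\end{enumerate}
They left open the gap between this logarithmic lower bound and their polynomial upper bounds.

We close the gap, up to logarithmic factors, under their $\chi^2$ hypothesis and under each of its $\mathrm L_q$ analogues, $1<q\le\infty$. The number of particles needed by a myopic filter is of order $(T/\eps)^{q/(q-1)}$, and plain SMC attains it. In the $\chi^2$ case, a filter of fixed size must therefore make about $T^3/\eps^2$ evaluations. We show that two filters which regulate each other's size need only $O(T^2/\eps)$ evaluations in expectation, and that no algorithm can improve on this.

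One version of the question is not settled here. It is the version, in which (ii) was stated, where the approximation is within a constant factor \emph{on both sides} and the filter can read past values for free. We show that it behaves differently: when the constant is close to $1$, the number of particles needed is at most a small power of $T$.

Our upper bounds rest on the idea of Dubarry and Le Corff \cite{dubarry}. For particle smoothers of strongly mixing models, they replaced a rate $T/\sqrt N$ by $\sqrt{T/N}+T/N$. To do so, they split the error into a martingale and a remainder made of products of two fluctuations. We use this splitting without any mixing assumption. The martingale we work with is the classical one from \cite{delmoral}, and the expansion of the ratio is familiar from importance sampling \cite{agapiou}. The new difficulty is that the conditional variances are products of two correlated random masses.

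Section~\ref{sec:framework} describes the model and the algorithms. The main results are stated in Section~\ref{sec:results}, and Section~\ref{sec:examples} treats two special cases. Sections~\ref{sec:proof1}, \ref{sec:proof2} and \ref{sec:proof3} contain the proofs of the three theorems.

\section{Framework}
\label{sec:framework}
Let $\A$ be a measurable space and let $\A^0=\{\varnothing\}$. For $1\le t\le T$, let $M_t$ be a Markov kernel from $\A^{t-1}$ to $\A^t$ which appends one coordinate to its argument. Set $\eta_t=\delta_\varnothing M_1\cdots M_t$ and $L_t=M_{t+1}\cdots M_T$, with $L_T$ the identity. We write $\nu[f]$ for the integral of $f$ with respect to $\nu$.

Let $r\ge0$ be bounded and measurable on $\A^T$, with $Z=\eta_T[r]>0$. The value functions, the marginals of the target and the target itself are
\[
V_t=L_tr\;,\qquad \pi_t=V_t\,\eta_t/Z\;,\qquad \pi=\pi_T\;.
\]
The algorithms know neither $V_t$ nor $Z$. They can evaluate measurable functions $\hV_t:\A^t\to[0,\infty)$ such that $\hV_T=r$, $\hV_t>0$ wherever $V_t>0$, and $\hZ_t=\eta_t[\hV_t]<\infty$. The constants $\hZ_t$ are unknown as well. With the convention $0/0=0$, set
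\[
\hpi_t=\hV_t\,\eta_t/\hZ_t\;,\qquad
\rho_t=\frac{\mathrm d\pi_t}{\mathrm d\hpi_t}=\frac{\hZ_tV_t}{Z\hV_t}\;.
\]
An algorithm returns a point of $\A^T$ or a failure symbol. If $\mu$ is the law of its output, its \emph{error} is $\tv{\mu-\pi}=\sup_{A\subset\A^T}|\mu(A)-\pi(A)|$.

\begin{remark}
For a language model, $\A$ is the set of tokens and $\hV$ is a process reward model. For a hidden Markov model with likelihoods $g_t$, one may take $\hV_t=\prod_{s\le t}g_s(x_s)$. Then $\hpi_t$ is the law of the first $t$ states given the first $t$ observations, and $\pi_t$ is their law given all the observations.
\end{remark}

\paragraph{Selection and mutation}
A \emph{population} at time $t$ is a finitely supported measure $\gamma_t$ on $\A^t$, and its \emph{mass} is $S_t=\gamma_t[\hV_t]$. If $S_t>0$, a step of size $n_t$ draws $n_t$ independent pairs $(\tilde\xi^\ell,\xi^\ell)$, with $\tilde\xi^\ell\sim\hV_t\gamma_t/S_t$ and $\xi^\ell\sim M_{t+1}(\tilde\xi^\ell,\cdot)$, and sets
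\begin{equation}\label{eq:step}
\gamma_{t+1}=\frac{S_t}{n_t}\sum_{\ell=1}^{n_t}\frac{\delta_{\xi^\ell}}{\hV_t(\tilde\xi^\ell)}\;.
\end{equation}
At the next selection, $\xi^\ell$ therefore has the usual weight, proportional to $\hV_{t+1}(\xi^\ell)/\hV_t(\tilde\xi^\ell)$. The step costs $n_t$ draws from $M_{t+1}$ and $n_t$ evaluations of $\hV_{t+1}$.

\subsection{The SMC algorithm}
SMC starts from $\gamma_0=\delta_\varnothing$, makes $T$ steps of size $N$ and returns a draw from $r\gamma_T/S_T$. It fails if some mass vanishes. The law of its output is denoted by $\mu^N$.

\subsection{The paired filter}
The paired filter has two parameters, an integer $N$ and a budget $B$. It runs two populations $\gamma^1_t$ and $\gamma^2_t$, both started from $\delta_\varnothing$, with masses $S^1_t$ and $S^2_t$. At time $t$ they make conditionally independent steps of sizes
\begin{equation}\label{eq:sizes}
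n_t^i=\left\lceil\frac{N S_t^i}{S_t^1\wedge S_t^2}\right\rceil,\qquad i=1,2\;.
\end{equation}
The filter fails if a mass vanishes, or if the next steps would bring the total number of particles drawn above $B$. Otherwise it returns a draw from $r\gamma^1_T/S^1_T$.

Populations of varying size have a long history \cite{aldous,crisan}, and the imbalance parameter of \cite{aldous} is a quantity of $\chi^2$ type. The point of \eqref{eq:sizes} is that the mass carried by one selected particle is controlled by the \emph{other} population:
\begin{equation}\label{eq:cross}
S_t^1/n_t^1\le S_t^2/N\;,\qquad S_t^2/n_t^2\le S_t^1/N\;.
\end{equation}

\subsection{Myopic filters}
A \emph{myopic filter of width $N$} builds sets $\mathcal P_0=\{\varnothing\}$ and $\mathcal P_t\subset\A^t$ with at most $N$ elements each. Every element of $\mathcal P_t$ extends an element of $\mathcal P_{t-1}$. The set $\mathcal P_t$ may depend in any way on the kernels, on internal randomness and on the whole functions $\hV_0,\dots,\hV_t$, but not on $\hV_s$ for $s>t$. The filter returns an element of $\mathcal P_T$ or fails.

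SMC is myopic of width $N$, and the paired filter is myopic of width at most $B$. Free access to past values and unlimited computation only make a lower bound stronger.

\section{Non-asymptotic bounds}
\label{sec:results}
We work under the following assumptions, in which $q\in(1,\infty]$. Throughout, $p=q/(q-1)$, with $p=1$ when $q=\infty$.
\begin{itemize}
\item[\bf A1] There is $\alpha\ge1$ such that $V_{t+1}(x')\le\alpha V_t(x)$ for all $t<T$, all $x\in\A^t$ and $M_{t+1}(x,\cdot)$-almost all $x'$.
\item[\bf A2($q$)] There is $K\ge1$ such that $\|\rho_t\|_{\mathrm L_q(\hpi_t)}\le K$ for all $t\le T$.
\end{itemize}
A1 is the action-level coverage condition of \cite{golowich}. Their $\chi^2$ condition is A2(2), since $\hpi_t[\rho_t^2]=1+\chi^2(\pi_t\|\hpi_t)$. An instance is called \emph{binary} if $\A=\{0,1\}$ and each $M_t$ appends a uniform bit. Binary instances always satisfy A1 with $\alpha=2$.

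\begin{theorem}\label{th:upper}
Assume A1. For all $N\ge1$ and all real $m\ge1$,
\begin{equation}\label{eq:upper}
\tv{\mu^N-\pi}\le\frac{18\,\alpha mT}{N}+5\sum_{t=1}^{T-1}\pi_t(\rho_t>m)\;.
\end{equation}
In particular, if A2($q$) also holds and $\eps\in(0,1)$, the error of SMC is at most $\eps$ as soon as $N\ge4\alpha\,(10KT/\eps)^p$.
\end{theorem}

\begin{remark}
The corresponding bound in \cite{golowich} has $T\sqrt{\alpha m/N}$ as its first term. The results of that paper give $N=O((T/\eps)^2)$ for $q\ge2$ and $N=O((T/\eps)^{p+1})$ for $q<2$. Theorem~\ref{th:upper} lowers the exponent for every $q\ne2$. Truncating the density at a level $m$ is an idea taken from \cite{chatterjee,golowich}.
\end{remark}

The exponent $p$ cannot be lowered, whatever the filter.

\begin{theorem}\label{th:lower}
For each $q\in(1,\infty]$ there are $c>0$ and $T_0$, depending only on $q$, with the following property. Let $T\ge T_0$ and $\exp(-T^{1/3})\le\eps\le1/4$. If a myopic filter of width $N$ has error at most $\eps$ on every binary instance satisfying A2($q$) with $K=2$, then
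\[
N\ge c\left(\frac{T}{\eps\log(T/\eps)}\right)^{p}.
\]
\end{theorem}

\begin{remark}
For $q=2$, the $T^2/\eps^2$ particles of \cite{golowich} are thus necessary up to a factor $\log^2(T/\eps)$. For $q=\infty$, the hard instances satisfy $\hV_t=V_t$ wherever $V_t>0$, and $\hZ_t\le2Z$. False positives of bounded total mass are then enough to force a nearly linear width.
\end{remark}

The mechanism behind the upper bounds is as follows. For $|g|\le1$, set $\Gamma_t[g]=\gamma_t[L_t(rg)]/Z$ and $D_t[g]=\Gamma_{t+1}[g]-\Gamma_t[g]$. If $\pi[g]=0$, the particle estimate $R=\Gamma_T[g]/\Gamma_T[1]$ of $\pi[g]$ satisfies
\begin{equation}\label{eq:decomp}
R=\sum_{t=0}^{T-1}D_t[g]+\Big\{\Gamma_T[g]\,(1-\Gamma_T[1])+R\,(1-\Gamma_T[1])^2\Big\}\;.
\end{equation}
As in \cite{dubarry}, the first term is a martingale and the second is quadratic in the fluctuations. The martingale does not contribute to the law of the output, so the error is of the order of $\sum_t\E[D_t^2]$. The conditional variance of $D_t[g]$ is at most
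\begin{equation}\label{eq:product}
\frac{\alpha}{Z^2}\cdot\frac{S_t}{n_t}\cdot\gamma_t\big[V_t^2/\hV_t\big]\;.
\end{equation}
A2(2) bounds the product of the means of $S_t$ and $\gamma_t[V_t^2/\hV_t]$. It does not bound the mean of their product, and by Theorem~\ref{th:lower} this obstruction is real when $n_t=N$.

For Theorem~\ref{th:upper}, we bound the last factor of \eqref{eq:product} by truncation and stopping. For the paired filter, \eqref{eq:cross} replaces $S_t$ by the mass of the other population, which removes the correlation. This leads to our last result.

\begin{theorem}\label{th:cost}
\begin{enumerate}[(i)]
\item Assume A1 and A2(2), and let $\eps\in(0,1)$. The paired filter with
\[
N=\lceil20\,\alpha K^2T/\eps\rceil\;,\qquad B=20\,NK^2T/\eps
\]
has error at most $\eps$. Its expected number of evaluations is at most $378\,\alpha K^4T^2/\eps$, and it never makes more than $420\,\alpha K^4T^2/\eps^2$.
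\item There are absolute constants $c>0$ and $T_0$ with the following property. Let $T\ge T_0$ and $\exp(-T^{1/3})\le\eps\le1/4$. Consider any algorithm which evaluates $\hV$ adaptively at arbitrary prefixes, and which has error at most $\eps$ on every binary instance satisfying A2(2) with $K=2$. On one such instance, its expected number of evaluations is at least $c\,T^2/\eps$.
\end{enumerate}
\end{theorem}

\begin{remark}
Fix $\alpha$ and $K$. The paired filter has optimal expected cost, and by Theorem~\ref{th:lower} its width is optimal up to a logarithmic factor. Its average size is only $O(T/\eps)$. In contrast, a myopic filter which draws the same number of particles at each step needs $T^3/\eps^2$ draws, up to a logarithmic factor. We do not claim that the dependence on $\alpha$ and $K$ is optimal.
\end{remark}

\section{Two special cases}
\label{sec:examples}
\subsection{Exact value functions}
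When $\hV_t=V_t$ for all $t$, Theorem~\ref{th:upper} with $m=1$ bounds the error of SMC by $18\alpha T/N$. The lower bound in \cite[Proposition C.8]{golowich} is of order $\sqrt T/N$. The next example shows that $T/N$ is the true worst-case order. It exploits an effect known in population genetics \cite{gillespie}: among types with equal mean weights, resampling favours the less variable one.

\begin{proposition}\label{prop:exact}
Consider the binary instance with $r(x)=1$ if $x_1=0$, $r(x)=\prod_{t=2}^T(x_t+1/2)$ if $x_1=1$, and $\hV_t=V_t$. For all $T,N\ge2$,
\[
\tv{\mu^N-\pi}\ge\frac1{648}\min(1,T/N)\;.
\]
\end{proposition}

\begin{proof}
Let $P_t$ be the probability given to $\{x_1=1\}$ by $\hV_t\gamma_t/S_t$, and let $u_t=\E[P_t(1-P_t)]$. Then $\E[P_1]=1/2=\pi(x_1=1)$ and $u_1=(1-1/N)/4\ge1/8$.

Given $P_t$, the number $J$ of selected particles with $x_1=1$ is binomial with parameters $N$ and $P_t$. Hence $\E[J(N-J)]=N(N-1)u_t$. Moreover $P_{t+1}=Y/(Y+N-J)$, where $Y$ is a sum of $J$ independent variables uniform on $\{1/2,3/2\}$. Lemma~\ref{lem:twotype} in the appendix gives
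\[
\E[P_{t+1}]\le\E[P_t]-\frac{u_t}{27N}\;,\qquad
u_{t+1}\ge\frac{N(N-1)}{(N+1/4)^2}\,u_t\ge\Big(1-\frac3{2N}\Big)u_t\;.
\]
Summing over $1\le t\le T-1$,
\[
\frac12-\E[P_T]\ge\frac{1-(1-3/(2N))^{T-1}}{324}\ge\frac{1-\mathrm e^{-3T/(4N)}}{324}\ge\frac{\min(1,T/N)}{648}\;.
\]
Since $\mu^N(x_1=1)=\E[P_T]$, the claim follows.
\end{proof}

\subsection{Two-sided uniform bounds}
A2($\infty$) bounds $\hV_t/V_t$ from below only. If the ratio is also bounded from above, a filter with free access to past values can beat the bound of Theorem~\ref{th:lower}.

\begin{proposition}\label{prop:twosided}
Let $T=2^J$ and assume that $C^{-1}V_t\le\hV_t\le CV_t$ for all $t$. For every $\eps\in(0,1)$, some myopic filter of width $\lceil T^{4\log_2C}\log(T/\eps)\rceil$ has error at most $\eps$.
\end{proposition}

\begin{proof}
For $s<t$, let $Q_{s,t}=M_{s+1}\cdots M_t$. If $V_s(x)>0$, let $\nu_{s,t}(x,\cdot)$ be the probability proportional to $\hV_t\,Q_{s,t}(x,\cdot)$. We build recursively a procedure of order $j$ which samples exactly from $\nu_{s,s+2^j}(x,\cdot)$. For $j=0$, one particle is enough.

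Let $u=s+2^j$ and $t=u+2^j$. A trial uses the procedure of order $j$ twice, to draw $y\sim\nu_{s,u}(x,\cdot)$ and then $z\sim\nu_{u,t}(y,\cdot)$. The density of $\nu_{s,t}(x,\cdot)$ with respect to the law of $z$ is proportional to
\[
w(y)=Q_{u,t}\hV_t(y)/\hV_u(y)\in[C^{-2},C^2]\;.
\]
Draw independent uniform variables $U_1,U_2,\dots$ at time $s$, and run trials $1,\dots,G$ in parallel, where $G=\min\{i:U_i\le C^{-4}\}$. At time $t$, keep the first trial with $U_i\le w(y_i)/C^2$. Such a trial exists, and its endpoint has law $\nu_{s,t}(x,\cdot)$.

The procedure of order $J$ is myopic and samples from $\pi$. Its number of particles at a given step is distributed as generation $J$ of a Galton--Watson process whose offspring law is geometric on $\{1,2,\dots\}$ with mean $C^4$. This number is geometric with mean $C^{4J}=T^{4\log_2C}$, so it exceeds the stated width with probability at most $\eps/T$. We declare failure if this happens at some step.
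\end{proof}

This width is $o(T)$ for $C<2^{1/4}$ and fixed $\eps$. We do not know the optimal width under this hypothesis.

\section{Proof of Theorem~\ref{th:upper}}
\label{sec:proof1}
The first three statements of this section serve both algorithms. In them, $(\gamma_t)$ is either the SMC population or one population of the paired filter run with $B=\infty$. We set $\gamma_t=0$ at all times after a failure. The $\sigma$-field $\F_t$ is generated by all particles drawn up to time $t$, so $n_t$ is $\F_t$-measurable.

\begin{lemma}\label{lem:step}
On the event that the step from $t$ to $t+1$ is made,
\begin{align*}
\E\big[\gamma_{t+1}[f]\,\big|\,\F_t\big]&=\gamma_t\big[\1_{\{\hV_t>0\}}M_{t+1}f\big]\;,\\
\operatorname{Var}\big(\gamma_{t+1}[f]\,\big|\,\F_t\big)&\le\frac{S_t}{n_t}\,\gamma_t\big[\1_{\{\hV_t>0\}}M_{t+1}(f^2)/\hV_t\big]
\end{align*}
for bounded $f$. The first identity also holds for $f\ge0$. Consequently, $\E[\gamma_t[f]]\le\eta_t[f]$ for all $t$ and all $f\ge0$.
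\end{lemma}

\begin{proof}
By \eqref{eq:step}, $\gamma_{t+1}[f]$ is the average of $n_t$ conditionally independent copies of $S_tf(\xi)/\hV_t(\tilde\xi)$. The first two conditional moments of this variable are $\gamma_t[\1_{\{\hV_t>0\}}M_{t+1}f]$ and $S_t\gamma_t[\1_{\{\hV_t>0\}}M_{t+1}(f^2)/\hV_t]$. The last claim follows by induction on $t$.
\end{proof}

Fix a measurable $r'$ with $0\le r'\le r$ and $Z'=\eta_T[r']>0$. Set
\[
V'_t=L_tr'\;,\qquad\pi'=r'\eta_T/Z'\;,\qquad\Gamma_t[g]=\gamma_t[L_t(r'g)]/Z'\;.
\]
Let $\sigma\le T$ be a stopping time such that the step from $t$ to $t+1$ is made on $\{t<\sigma\}$. Let $v<\infty$ be any number such that
\begin{equation}\label{eq:v}
v\ge\frac{\alpha}{Z'^2}\sum_{t=0}^{T-1}\E\left[\1_{\{t<\sigma\}}\frac{S_t}{n_t}\,\gamma_t\big[V'_tV_t/\hV_t\big]\right].
\end{equation}

\begin{proposition}\label{prop:mart}
Assume A1. If $|g|\le1$, then
\[
\E\big[\Gamma_\sigma[g]\big]=\pi'[g]\;,\qquad\E\big[(\Gamma_\sigma[g]-\pi'[g])^2\big]\le v\;.
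\]
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:step} to $f=L_{t+1}(r'g)$. The function $M_{t+1}f=L_t(r'g)$ is bounded in absolute value by $V_t$, so it vanishes where $\hV_t=0$. Hence $\Gamma_{t\wedge\sigma}[g]$ is a martingale, started from $\pi'[g]$. Since $|f|\le V'_{t+1}\le V_{t+1}$, A1 gives
\[
M_{t+1}(f^2)\le M_{t+1}(V'_{t+1}V_{t+1})\le\alpha V_tV'_t\;.
\]
The second moment of the $t$-th increment is therefore at most the $t$-th term of \eqref{eq:v}. The increments are orthogonal, which gives the result.
\end{proof}

\begin{proposition}\label{prop:bias}
Assume A1. For a measurable $A\subset\A^T$, let $g=\1_A-\pi'(A)$ and $R_A=\Gamma_\sigma[g]/\Gamma_\sigma[1]$. Then $\pi'(A)+R_A\in[0,1]$ and $|\E[R_A]|\le2v$.
\end{proposition}

\begin{proof}
The first claim follows from $0\le\Gamma_\sigma[\1_A]\le\Gamma_\sigma[1]$. For the second, apply Lemma~\ref{lem:ratio} in the appendix to $U=\Gamma_\sigma[g]$ and $W=\Gamma_\sigma[1]$. Its hypotheses hold by Proposition~\ref{prop:mart}.
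\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:upper}]
Let $\delta=\sum_{t=1}^{T-1}\pi_t(\rho_t>m)$. We may assume that $\delta\le1/2$, since \eqref{eq:upper} is trivial otherwise. Take
\[
r'(x)=r(x)\prod_{t=1}^{T-1}\1\{\rho_t(x_{1:t})\le m\}\;.
\]
Then $Z'\ge(1-\delta)Z\ge Z/2$ and $\tv{\pi'-\pi}\le\delta$. Let $\sigma$ be the first time at which $\Gamma_t[1]\notin[1/2,3/2]$, or $T$ if there is none. On $\{t<\sigma\}$ we have $\gamma_t[V_t]>0$, so $S_t>0$ and the step is made.

For $t<T$, the function $V'_t$ vanishes where $\rho_t>m$; for $t=0$ this holds because $\rho_0=1$. Hence $V'_tV_t/\hV_t\le mZV'_t/\hZ_t$. As $\E[S_t]\le\hZ_t$, the right-hand side of \eqref{eq:v} is at most
\[
\frac{\alpha m}{N}\,\frac{Z}{Z'}\sum_{t=0}^{T-1}\E\left[\1_{\{t<\sigma\}}\frac{S_t}{\hZ_t}\,\Gamma_t[1]\right]\le\frac{3\alpha mT}{N}=:v\;.
\]
Let $G=\{|\Gamma_\sigma[1]-1|\le1/2\}$. By Proposition~\ref{prop:mart} and Chebyshev's inequality, $\Prob(G^c)\le4v$. On $G$ we have $\sigma=T$ and $\gamma_T[r']\ge Z'/2$.

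Let $P_A$ be the conditional probability, given $\F_T$, that the output lies in $A$. On $G$,
\[
|P_A-\pi'(A)-R_A|=\left|\frac{\gamma_T[r\1_A]}{\gamma_T[r]}-\frac{\gamma_T[r'\1_A]}{\gamma_T[r']}\right|
\le\frac{\gamma_T[r-r']}{\gamma_T[r]}\le\frac{2\gamma_T[r-r']}{Z'}\;.
\]
On $G^c$ the left-hand side is at most $1$. Proposition~\ref{prop:bias} and Lemma~\ref{lem:step} now give
\[
|\mu^N(A)-\pi'(A)|\le2v+4v+\frac{2(Z-Z')}{Z'}\le6v+4\delta\;,
\]
and \eqref{eq:upper} follows.

Under A2($q$), choose $m=K^p(10T/\eps)^{p-1}$. If $q<\infty$, then $\pi_t(\rho_t>m)\le K^qm^{1-q}=\eps/(10T)$. If $q=\infty$, this probability is zero. With $N\ge4\alpha(10KT/\eps)^p$, each term of \eqref{eq:upper} is at most $\eps/2$.
\end{proof}

\section{Proof of Theorem~\ref{th:lower}}
\label{sec:proof2}
In the hard instances, a path first chooses a type and must then spell several secret words. Different types meet their words at different times. At any given time, the inaccuracy of $\hV$ is thus concentrated on a set of probability about $\eps/T$, where A2($q$) allows it to be large.

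\paragraph{Parameters}
Let $k$ be an integer with $1\le k\le\lceil\log_2(T/\eps)\rceil$. Let $n$ be the largest power of $2$ such that $(k+3)n\le T$, and set $\theta=2\eps/n$. Let $d$ be the largest integer such that
\begin{equation}\label{eq:d}
\theta\,2^{d/p}\le1-2^{-1/p}\;.
\end{equation}
In the allowed range of $\eps$, both $k$ and $d$ are $O(T^{1/3})$, while $n>T/(2k+6)$. Hence $1\le d\le n$ for $T\ge T_0(q)$. By the maximality of $d$, there is $c_q>0$ such that
\begin{equation}\label{eq:hard}
2^d\ge c_q\big(T/(k\eps)\big)^p\;.
\end{equation}
For $0\le i<n$ and $1\le j\le k$, set $t_{ij}=1+\log_2n+(j-1)n+i$. Window $(i,j)$ consists of the positions $t_{ij}+1,\dots,t_{ij}+d$. The times $t_{ij}$ are distinct, the windows with a given $i$ are disjoint, and all windows end before $T$. Each window carries a secret word $\omega_{ij}\in\{0,1\}^d$.

\paragraph{Target}
Under $\pi$, the first bit is $1$ with probability $2\eps$. If it is $0$, all other bits are uniform. If it is $1$, the next $\log_2n$ bits are uniform and encode a \emph{type} $i$. The bits in window $(i,j)$ then spell $\omega_{ij}$ for each $j$, and all remaining bits are uniform. Each type has probability $\theta$. We take $r=\mathrm d\pi/\mathrm d\eta_T$, so that $Z=1$ and $V_t=\mathrm d\pi_t/\mathrm d\eta_t$.

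\paragraph{Approximate values}
If $x\in\{0,1\}^t$ has type $i$ and $t=t_{ij}+s$ with $1\le s\le d$, set
\[
\hV_t(x)=2^{s/p}\,V_{t_{ij}}(x_{1:t_{ij}})\;.
\]
In all other cases, set $\hV_t(x)=V_t(x)$. Then $\hV_T=r$, and $\hV_t>0$ wherever $V_t>0$. Note that $\hV_t$ does not depend on $\omega_{ij}$ as long as $t\le t_{ij}+d$.

\begin{lemma}\label{lem:instance}
For every choice of the secret words, A2($q$) holds with $K=2$.
\end{lemma}

\begin{proof}
Fix $t$ and suppose that $t=t_{ij}+s$ with $1\le s\le d$. The prefixes of type $i$ contribute $\theta2^{s/p}$ to $\hZ_t$. On those with $V_t>0$, we have $V_t/\hV_t=2^{s-s/p}=2^{s/q}$. If $q<\infty$, they therefore contribute $\theta2^{s(q-1)/q}=\theta2^{s/p}$ to $\pi_t[(V_t/\hV_t)^{q-1}]$ as well.

Each value of $s$ occurs for at most one window, because the $t_{ij}$ are distinct. On all other prefixes $\hV_t=V_t$, and they contribute at most $1$ to either quantity. By \eqref{eq:d}, both quantities are at most
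\[
1+\theta\sum_{s=1}^d2^{s/p}\le1+\frac{\theta\,2^{d/p}}{1-2^{-1/p}}\le2\;.
\]
For $q<\infty$ this gives $\hpi_t[\rho_t^q]=\hZ_t^{\,q-1}\,\pi_t[(V_t/\hV_t)^{q-1}]\le2^q$. For $q=\infty$ we have $V_t\le\hV_t$, so $\rho_t\le\hZ_t\le2$.
\end{proof}

Call $x\in\{0,1\}^T$ \emph{successful} if $x_1=1$ and $r(x)>0$. Successful paths have $\pi$-probability $2\eps$. An algorithm with error at most $\eps$ must therefore return a successful path with probability at least $\eps$, whatever the secret words are. From now on, these words are independent, uniform, and independent of the internal randomness of the algorithm.

\begin{proof}[Proof of Theorem~\ref{th:lower}]
Take $k=\lceil\log_2(T/\eps)\rceil$. Let $E_{ij}$ be the event that $\mathcal P_{t_{ij}+d}$ contains a prefix of type $i$ which spells $\omega_{ij}$ in window $(i,j)$. Every prefix of the output belongs to one of the sets $\mathcal P_t$. If the output is successful and has type $i$, then all of $E_{i1},\dots,E_{ik}$ occur.

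Condition on the internal randomness and on all secret words except $\omega_{ij}$. Since the filter is myopic, this determines $\mathcal P_t$ for $t\le t_{ij}+d$, and also the events $E_{ij'}$ for $j'<j$. The word $\omega_{ij}$ is still uniform, so $E_{ij}$ has conditional probability at most $N2^{-d}$. By induction on $j$ and a union bound over $i$,
\[
\eps\le n\,(N2^{-d})^k\;.
\]
As $n/\eps\le2^k$, we obtain $N\ge2^{d-1}$. The theorem follows from \eqref{eq:hard}.
\end{proof}

\section{Proof of Theorem~\ref{th:cost}}
\label{sec:proof3}
We first study the paired filter with $B=\infty$. Its two populations are dependent through their sizes, but their mixed moments are bounded as if they were independent.

\begin{lemma}\label{lem:pair}
For all $t$ and all measurable $f,g\ge0$,
\[
\E\big[\gamma^1_t[f]\,\gamma^2_t[g]\big]\le\eta_t[f]\,\eta_t[g]\;.
\]
In particular, under A2(2) and for $i\ne j$,
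\begin{equation}\label{eq:pair}
\E\Big[S^j_t\,\gamma^i_t\big[V_t^2/\hV_t\big]\Big]\le K^2Z^2\;.
\end{equation}
\end{lemma}

\begin{proof}
If the steps at time $t$ are made, they are conditionally independent given $\F_t$. Lemma~\ref{lem:step} then gives
\[
\E\big[\gamma^1_{t+1}[f]\,\gamma^2_{t+1}[g]\,\big|\,\F_t\big]\le\gamma^1_t[M_{t+1}f]\,\gamma^2_t[M_{t+1}g]\;.
\]
If they are not made, the left-hand side is zero. The first claim follows by induction. For \eqref{eq:pair}, note that $\hZ_t\,\eta_t[V_t^2/\hV_t]=Z^2\,\hpi_t[\rho_t^2]$.
\end{proof}

Let $W^i_t=\gamma^i_t[V_t]/Z$. Let $\sigma$ be the first time at which $W^1_t$ or $W^2_t$ leaves $[1/2,3/2]$, or $T$ if there is none. Both masses are positive before $\sigma$. Set
\[
G=\big\{|W^i_\sigma-1|\le1/2\text{ for }i=1,2\big\}\;,\qquad v=\alpha K^2T/N\;,
\]
and let $\mathcal N$ be the total number of particles drawn. On $G$ we have $\sigma=T$, and the filter does not fail.

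\begin{proposition}\label{prop:cost}
Assume A1 and A2(2). Then \eqref{eq:v} holds for each population with $r'=r$. Moreover, $\Prob(G^c)\le8v$ and $\E[\mathcal N\1_G]\le10NK^2T$.
\end{proposition}

\begin{proof}
By \eqref{eq:cross} and \eqref{eq:pair}, each of the $T$ terms on the right-hand side of \eqref{eq:v} is at most $\alpha K^2/N$. Proposition~\ref{prop:mart} and Chebyshev's inequality, applied to each population, give $\Prob(G^c)\le8v$.

On $G$, the Cauchy--Schwarz inequality gives, for $i=1,2$ and all $t$,
\[
Z^2/4\le\gamma^i_t[V_t]^2\le S^i_t\;\gamma^i_t\big[V_t^2/\hV_t\big]\;.
\]
Together with \eqref{eq:pair}, this yields $\E[\1_G\,S^j_t/S^i_t]\le4K^2$ for $i\ne j$. By \eqref{eq:sizes},
\[
n^1_t+n^2_t\le N+1+N\big(S^1_t/S^2_t+S^2_t/S^1_t\big)\;.
\]
Hence $\E[(n^1_t+n^2_t)\1_G]\le N+1+8NK^2\le10NK^2$, and it remains to sum over $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:cost}(i)]
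The choice of $N$ gives $v\le\eps/20$. The filter with budget $B$ can be coupled with the unrestricted one so that they coincide on $\{\mathcal N\le B\}$. By Proposition~\ref{prop:cost} and Markov's inequality, $\Prob(G\cap\{\mathcal N>B\})\le\eps/2$.

Let $R_A$ be as in Proposition~\ref{prop:bias}, for the first population and $r'=r$. On $G\cap\{\mathcal N\le B\}$, the conditional probability that the output lies in $A$ equals $\pi(A)+R_A$. Elsewhere, these two quantities differ by at most $1$. The error is therefore at most $2v+8v+\eps/2\le\eps$.

The number of evaluations is at most $\mathcal N\wedge B$, and
\[
\E[\mathcal N\wedge B]\le10NK^2T+8vB\le18NK^2T\;.
\]
The stated bounds follow from $N\le21\alpha K^2T/\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:cost}(ii)]
Use the instances of Section~\ref{sec:proof2} with $q=2$ and $k=1$, and write $D=2^d$. Call an evaluation at a prefix of type $i$ and of length greater than $t_{i1}+d$ a \emph{test}. Its answer depends on the secret words only through whether the prefix spells $\omega_{i1}$ in window $(i,1)$, in which case we say that the test succeeds. No other evaluation depends on the secret words. Count the output, if it has a type, as one last test, and let $Q$ be the total number of tests. Some test must succeed with probability at least $\eps$.

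Until the first success, each $\omega_{i1}$ is conditionally uniform on the words not yet tested for type $i$. For $\ell\le D/2$, the $\ell$-th test is therefore the first success with probability at most $(2/D)\,\Prob(Q\ge\ell)$. It follows that
\[
\eps\le\frac2D\sum_{\ell\ge1}\Prob(Q\ge\ell)+\Prob(Q>D/2)\le\frac{4\,\E[Q]}{D}\;.
\]
Averaged over the secret words, the expected number of evaluations is at least $\eps D/4-1$. The same bound then holds for one choice of the words. By \eqref{eq:hard}, it is at least $c\,T^2/\eps$ when $T$ is large enough.
\end{proof}

\appendix
\section{Technical results}

\begin{lemma}\label{lem:ratio}
Let $U$ and $W$ be random variables with $|U|\le W$, $\E[U]=0$, $\E[U^2]\le v$ and $\E[(1-W)^2]\le v$. Then $R=U/W$, with $0/0=0$, satisfies $|\E[R]|\le2v$.
\end{lemma}

\begin{proof}
Since $U=RW$, we have $R=U+U(1-W)+R(1-W)^2$. The first term is centred. The mean of the second is at most $v$ in absolute value, by the Cauchy--Schwarz inequality. The same bound holds for the third, because $|R|\le1$.
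\end{proof}

\begin{lemma}\label{lem:twotype}
Let $0\le J\le N$ with $N\ge1$. Let $Y$ be a sum of $J$ independent variables uniform on $\{1/2,3/2\}$, and let $P=Y/(Y+N-J)$. Then
\[
\E[P]\le\frac JN-\frac{2J(N-J)}{27N^3}\;,\qquad
\E[P(1-P)]\ge\frac{J(N-J)}{(N+1/4)^2}\;.
\]
\end{lemma}

\begin{proof}
The cases $J=0$ and $J=N$ are trivial. Otherwise let $b=N-J$. The variable $Y$ has mean $J$ and variance $J/4$. On $[J/2,3J/2]$, the second derivative of $y\mapsto y/(y+b)$ is at most $-2b/(3N/2)^3$. Taylor's formula at $J$ gives the first bound.

For the second, write $P(1-P)=bY/(Y+b)^2$. Apply Jensen's inequality to the convex function $y\mapsto(y+b)^{-2}$ under the size-biased law of $Y$, whose mean is $\E[Y^2]/\E[Y]=J+1/4$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{agapiou} S.~Agapiou, O.~Papaspiliopoulos, D.~Sanz-Alonso and A.~M. Stuart. Importance sampling: intrinsic dimension and computational cost. \emph{Statist. Sci.}, 32:405--431, 2017.
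\bibitem{aldous} D.~Aldous and U.~Vazirani. ``Go with the winners'' algorithms. In \emph{Proc. 35th FOCS}, pages 492--501, 1994.
\bibitem{cerou} F.~C\'erou, P.~Del Moral and A.~Guyader. A nonasymptotic theorem for unnormalized Feynman--Kac particle models. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.}, 47:629--649, 2011.
\bibitem{chatterjee} S.~Chatterjee and P.~Diaconis. The sample size required in importance sampling. \emph{Ann. Appl. Probab.}, 28:1099--1135, 2018.
\bibitem{crisan} D.~Crisan, P.~Del Moral and T.~Lyons. Discrete filtering using branching and interacting particle systems. \emph{Markov Process. Related Fields}, 5:293--318, 1999.
\bibitem{delmoral} P.~Del Moral. \emph{Feynman--Kac Formulae}. Springer, 2004.
\bibitem{dubarry} C.~Dubarry and S.~Le Corff. Non-asymptotic deviation inequalities for smoothed additive functionals in non-linear state-space models. arXiv:1012.4183, 2010.
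\bibitem{gillespie} J.~H. Gillespie. Natural selection for within-generation variance in offspring number. \emph{Genetics}, 76:601--606, 1974.
\bibitem{golowich} N.~Golowich, F.~Chen, D.~Rohatgi, R.~Singhal, C.~Domingo-Enrich, D.~J. Foster and A.~Krishnamurthy. Reject, resample, repeat: understanding parallel reasoning in language model inference. arXiv:2603.07887, 2026.
\bibitem{gmr} N.~Golowich, A.~Moitra and D.~Rohatgi. The power of test-time training for approximate sampling. arXiv:2606.11437, 2026.
\bibitem{huggins} J.~H. Huggins and D.~M. Roy. Sequential Monte Carlo as approximate sampling: bounds, adaptive resampling via $\infty$-ESS, and an application to particle Gibbs. \emph{Bernoulli}, 25:584--622, 2019.
\bibitem{rohatgi} D.~Rohatgi, A.~Shetty, D.~Saless, Y.~Li, A.~Moitra, A.~Risteski and D.~J. Foster. Taming imperfect process verifiers: a sampling perspective on backtracking. arXiv:2510.03149, 2025.
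\bibitem{schweizer} N.~Schweizer. Non-asymptotic error bounds for sequential MCMC and stability of Feynman--Kac propagators. arXiv:1204.2382, 2012.
\bibitem{sinclair} A.~Sinclair and M.~Jerrum. Approximate counting, uniform generation and rapidly mixing Markov chains. \emph{Inform. and Comput.}, 82:93--133, 1989.
\bibitem{zhao} S.~Zhao, R.~Brekelmans, A.~Makhzani and R.~Grosse. Probabilistic inference in language models via twisted sequential Monte Carlo. In \emph{Proc. 41st ICML}, 2024.
\bibitem{zhu} Y.~Zhu and Y.~Lu. On the power of (approximate) reward models for inference-time scaling. arXiv:2602.01381, 2026.
\end{thebibliography}

\end{document}
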